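\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1.}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{The growth rate of Ramsey numbers of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $r(H)$ is the least $N$ for which each red-blue coloring of the edges of $K_N$ has a monochromatic copy of $H$. Fox and Sudakov showed that, for fixed $d$, the Ramsey number of the random graph $G(n,d/n)$ almost surely lies between $2^{c_1d}n$ and $2^{c_2d\log^2d}n$, and conjectured that the logarithms can be removed. We prove this and determine the constant in the exponent: almost surely $r(G(n,d/n))=2^{d/2+o(d)}n$. The same holds for random $d$-regular graphs. Thus, for almost all sparse graphs, a blow-up of a random coloring is optimal up to a factor subexponential in the degree.
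\end{abstract}

\section{Introduction}

The {\it Ramsey number} $r(H)$ of a graph $H$ is the least $N$ for which each red-blue coloring of the edges of $K_N$ has a monochromatic copy of $H$. Many families of Ramsey numbers are known to grow exponentially, but the base of the exponential is rarely known. For complete graphs, a random coloring gives $r(K_n)>2^{n/2}$, and it is a famous problem to decide whether the base $\sqrt2$ is correct.

For sparse graphs, the exponential dependence is on the degree. Burr and Erd\H{o}s \cite{BuEr} conjectured, and Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{ChRoSzTr} proved, that $r(H)\le c(\Delta)n$ if $H$ has $n$ vertices and maximum degree $\Delta$. Graham, R\"odl, and Ruci\'nski \cite{GrRoRu} showed that $2^{c\Delta}\le c(\Delta)\le2^{c'\Delta\log^2\Delta}$. After an improvement by Conlon, Fox, and Sudakov \cite{CoFoSu}, the bound $c(\Delta)\le2^{16\Delta}$ was recently obtained by Dragani\'c and Sudakov \cite{DrSu}. For $d$-degenerate graphs, Lee \cite{Le} proved a linear bound, and the constant was reduced to $2^{O(d^2)}$ by Chen and Lin \cite{ChLi} (see also \cite{DrSu}).

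This paper concerns typical sparse graphs. In the {\it random graph} $G(n,p)$, each pair of $n$ vertices is an edge independently with probability $p$. An event holds {\it almost surely} (a.s.) if its probability tends to $1$ as $n\to\infty$. Fox and Sudakov \cite{FoSu} proved that for fixed $d\ge2$, a.s.
$$2^{c_1d}n\le r(G(n,d/n))\le2^{c_2d\log^2d}n,$$
and conjectured that the upper bound can be replaced by $2^{cd}n$. The theorem of \cite{DrSu} does not apply here, as the maximum degree of $G(n,d/n)$ is unbounded. We prove the conjecture with the optimal constant.

\begin{theorem}\label{main}
For every $\eps>0$ and every sufficiently large fixed $d$, a.s.
$$2^{(1/2-\eps)d}\,n\le r(G(n,d/n))\le2^{(1/2+\eps)d}\,n.$$
\end{theorem}

The same proof determines the growth rate for almost all regular graphs, where the best previous upper bound was $2^{16d}n$.

\begin{theorem}\label{regular}
For every $\eps>0$ and every sufficiently large fixed $d$, a uniformly random $d$-regular graph $H$ on $n$ vertices a.s.\ satisfies $2^{(1/2-\eps)d}n\le r(H)\le2^{(1/2+\eps)d}n$.
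\end{theorem}

The lower bounds come from a blow-up of a random coloring, as in \cite{GrRoRu}. The work is in the upper bounds. Greedy embeddings naturally lose a factor $2^d$, since $d$ vertices in a random coloring have only about $2^{-d}N$ common neighbors in a given color. We use instead the second moment method, with the randomness coming from $H$. The difficulty is that the coloring is arbitrary and the chromatic number of $H$ grows with $d$. We show that every coloring either has a large, very unbalanced part, where \cite{DrSu} applies, or has weights on the edges of one color for which the second moment method succeeds. Related second moment criteria appear in work of Galanis, \v{S}tefankovi\v{c}, and Vigoda \cite{GaStVi} on bipartite graphs, and of Backhausz, Bordenave, and Szegedy \cite{BaBoSz}.

Section \ref{second} contains the second moment argument. In Section \ref{structure}, which is the main part of the paper, we find the weights. Section \ref{proofs} proves the two theorems, and Section \ref{remarks} lists some open problems. Throughout, $\eps>0$ is smaller than a suitable absolute constant, and $d$ is large in terms of $\eps$ and the other named constants. Logarithms are natural, and we ignore inessential rounding.

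\section{Homomorphisms from random graphs}\label{second}

We write $\mathcal H$ for entropy, $D(\nu\|\mu)$ for relative entropy, and $I(\pi)$ for the mutual information of a pair with law $\pi$. We will often use the variational inequality
\begin{equation}\label{var}
\E_\nu f\le D(\nu\|\mu)+\log\E_\mu e^f.
\end{equation}

A {\it $k$-system} in a graph $G$ consists of probability measures $\mu_1,\ldots,\mu_k$ on $V(G)$ and, for all $i,j\in[k]$ including $i=j$, a probability measure $\pi_{ij}$ on ordered pairs of adjacent vertices. We require that $\pi_{ij}$ has marginals $\mu_i,\mu_j$ and that $\pi_{ij}(x,y)=\pi_{ji}(y,x)$. Let $w_{ij}(x,y)=\pi_{ij}(x,y)/(\mu_i(x)\mu_j(y))$. For a probability measure $\nu$ on the support of $\mu_i$, put
$$h_j^\nu(y)=\sum_x\nu(x)w_{ij}(x,y),\qquad\chi_j(\nu)=\|h_j^\nu-1\|,\qquad\Lambda_j(\nu)=\log\|h_j^\nu\|,$$
with norms taken in $L^2(\mu_j)$. Note that $\chi_j$ is convex and $2\Lambda_j=\log(1+\chi_j^2)$.

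\begin{definition}
A $k$-system is {\bf $(d,L)$-mixing} if for all $i$ and all such $\nu$,
\begin{enumerate}
\item[(M1)] $\chi_j(\nu)^2\le LD(\nu\|\mu_i)/d$ for every $j$, and
\item[(M2)] $\nu$ is a convex combination $\sum_ap_a\nu_a$ of probability measures with
$$\sum_ap_a\sum_{j=1}^k\Lambda_j(\nu_a)\le(1-5\eps)\frac kd\,D(\nu\|\mu_i).$$
\end{enumerate}
\end{definition}

Call a degree sequence {\it $K$-balanced} if it has at most $n$ terms, each at most $Kd$, its sum is even and at least $dn/2$, and the terms exceeding $(1+\eps)d$ sum to at most $n$. The {\it configuration multigraph} with given degrees is obtained by pairing the half-edges uniformly at random (see \cite{Wo}). The {\it load} of a map is the size of its largest fiber. In this section $o(\cdot)$ refers to $n\to\infty$.

\begin{theorem}\label{hom}
Let $d$ be large in terms of $\eps,k,K,L$, and let $G$ be a fixed graph with a $(d,L)$-mixing $k$-system. Let $F$ be a configuration multigraph with $K$-balanced degrees. Then a.s.\ there is a map from $V(F)$ to the union of the supports of the $\mu_i$ which sends all but $o(n)$ edges to edges of $G$ and has load at most $n\max_{i,x}\mu_i(x)+o(n)$.
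\end{theorem}

The next lemma bounds what two maps can gain on an edge by being correlated.

\begin{lemma}\label{edge}
Suppose that $(x,y)$ and $(x',y')$ both have law $\pi_{ij}$, and let $\tilde I$ be the mutual information between $(x,x')$ and $(y,y')$. Write each conditional law of $x$ given $x'$ as a convex combination of probability measures, and let $R$ be the expected value of $\Lambda_j$ on a component. Define $R'$ likewise from $\Lambda_i$ and the conditional laws of $y'$ given $y$. Then $2I(\pi_{ij})-\tilde I\le R+R'$.
\end{lemma}
\begin{proof}
Sample the component $\nu$ from which $x$ was drawn, according to its conditional law given $(x,x')$. Independently, sample the component $\nu'$ for $y'$ given $(y,y')$. The mutual information between $(x,x',\nu)$ and $(y,y',\nu')$ is still $\tilde I$. Let
$$f=\log\frac{w_{ij}(x,y)\,w_{ij}(x',y')}{\|h_j^\nu\|\,\|h_i^{\nu'}\|},$$
so that $\E f=2I(\pi_{ij})-R-R'$. If the two triples are made independent, then $e^f$ has mean
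$$\E\left[\frac{h_j^\nu(y)}{\|h_j^\nu\|}\cdot\frac{h_i^{\nu'}(x')}{\|h_i^{\nu'}\|}\right]\le1.$$
This is the Cauchy--Schwarz inequality, since $y\sim\mu_j$ is then independent of $\nu$, and $x'\sim\mu_i$ is independent of $\nu'$. Now apply (\ref{var}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Assign the vertices independently and uniformly to $k$ groups. Let $S_{ij}$ be the set of half-edges in group $i$ whose partners lie in group $j$, and put $s_{ij}=|S_{ij}|$. A vertex is {\it light} if it sends at most $(1+2\eps)d/k$ half-edges to each group, and {\it heavy} otherwise. By the inequalities of Chernoff and Chebyshev, a.s.\ all $s_{ij}\ge dn/(4k^2)$ and the heavy vertices have total degree at most $2n$.

Condition on the groups and the sets $S_{ij}$. Then $F$ is a union of independent uniform matchings: one with $e_{ij}=s_{ij}$ edges between $S_{ij}$ and $S_{ji}$ for each $i<j$, and one with $e_{ii}=s_{ii}/2$ edges inside each $S_{ii}$. A {\it class} $c$ consists of the $n_c$ vertices in a group $i(c)$ that send given numbers $d_{c1},\ldots,d_{ck}$ of half-edges to the groups. There are boundedly many classes. Passing to a subsequence, we may assume that each $n_c/n$ converges.

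Let $\Psi$ be the set of maps which send group $i$ into the support of $\mu_i$ and send $n_c\mu_{i(c)}(x)\pm n^{2/3}$ vertices of class $c$ to $x$, for all $c,x$. Let $Z$ count the maps in $\Psi$ for which, for all $i,j,x,y$, there are $s_{ij}\pi_{ij}(x,y)\pm n^{3/4}$ half-edges of $S_{ij}$ that are sent to $x$ and have their partner sent to $y$.

If half-edges carry labels from a fixed set, Stirling's formula shows that a uniform matching with $e=O(n)$ edges has a given feasible distribution $\pi$ of label pairs with probability $\exp(-eI(\pi)+O(\log n))$. Hence
$$\log\E Z=\sum_cn_c\mathcal H(\mu_{i(c)})-\sum_{i\le j}e_{ij}I(\pi_{ij})+o(n).$$
The same formula applies to pairs of maps, which have polynomially many joint types. A limiting type consists of couplings $\tilde\mu_c$ of two copies of $\mu_{i(c)}$ and couplings $\tilde\pi_{ij}$ of two copies of $\pi_{ij}$. Under $\tilde\pi_{ij}$, the pair $(x,x')$ has law $\sum_c\lambda_{cj}\tilde\mu_c$, summed over classes in group $i$, where $\lambda_{cj}=n_cd_{cj}/s_{ij}$. We regard $\tilde\pi_{ij}$ as the law of the pair $((x,x'),(y,y'))$. To prove that $\E Z^2\le e^{o(n)}(\E Z)^2$, it suffices to show that
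\begin{equation}\label{goal}
\sum_{i\le j}e_{ij}\bigl(2I(\pi_{ij})-I(\tilde\pi_{ij})\bigr)\le\sum_cn_cI(\tilde\mu_c).
\end{equation}

Fix $i,j$. Given $x'$, let $\nu_c$ be the conditional law of $x$ under $\tilde\mu_c$, so that $\E_{x'}D(\nu_c\|\mu_i)=I(\tilde\mu_c)$. Write $\nu_c=\sum_ap_{ca}\nu_{ca}$ as in (M2). The heavy classes have total weight $\beta=\sum_{c\text{ heavy}}\lambda_{cj}\le8k^2/d$. The conditional law of $x$ under $\tilde\pi_{ij}$ is the convex combination, with weights $\lambda_{cj}p_{ca}/(1-\beta)$ for light $c$, of the measures
$$\hat\nu_{ca}=(1-\beta)\nu_{ca}+\sum_{c'\text{ heavy}}\lambda_{c'j}\nu_{c'}.$$
Convexity of $\chi_j$ and the inequality $(u+v)^2\le(1+\eps)u^2+2v^2/\eps$ give
$$\Lambda_j(\hat\nu_{ca})\le(1+\eps)\Lambda_j(\nu_{ca})+\frac\beta\eps\sum_{c'\text{ heavy}}\lambda_{c'j}\chi_j(\nu_{c'})^2.$$
Let $R_{ij}$ be the expected value of $\Lambda_j$ on these components. By (M1) and (M2),
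$$\sum_{i,j}s_{ij}R_{ij}\le(1+2\eps)^2(1-5\eps)\sum_{c\text{ light}}n_cI(\tilde\mu_c)+\frac{8k^2LK}{\eps d}\sum_{c\text{ heavy}}n_cI(\tilde\mu_c)\le\sum_cn_cI(\tilde\mu_c).$$
The same bound holds for the quantities $R'_{ij}$ obtained by exchanging the two maps. Lemma \ref{edge} bounds $2I(\pi_{ij})-I(\tilde\pi_{ij})$ both by $R_{ij}+R'_{ji}$ and by $R'_{ij}+R_{ji}$. Averaging these bounds and summing proves (\ref{goal}).

It follows that $Z>0$ with probability $e^{-o(n)}$. Let $Y$ be the minimum, over maps in $\Psi$, of the number of edges not sent to edges of $G$. If $Z>0$, then $Y=O(n^{3/4})$. Switching two pairs of a matching changes $Y$ by at most $2$, so Azuma's inequality gives $\Pr[|Y-\E Y|>a]\le2e^{-\Omega(a^2/n)}$. Therefore $\E Y=o(n)$, and a.s.\ $Y=o(n)$.
\end{proof}

\section{Mixing systems in two-colorings}\label{structure}

For a graph $G$ and probability measures $\lambda,\lambda'$ on its vertices, let $G(\lambda,\lambda')$ be the probability that independent samples from them are adjacent. A {\it template} is a red-blue coloring of some of the pairs of an $M$-element set $V$ such that, for each $x$, at most $2^{-10d}M$ vertices $y$ (including $x$) have $xy$ uncolored. It is {\it $\eta$-rich} if both color classes $G$ satisfy $G(\lambda,\lambda)\ge\eta$ for all probability measures $\lambda\le2^{(1/2+8\eps)d}/M$. We now prove that rich templates contain mixing systems.

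\begin{theorem}\label{system}
For every $\eta>0$ there are $k_1$ and $L$ such that the following holds for large $d$. In an $\eta$-rich template, every set $X_0$ of at least $e^{-\eps d/100}M$ vertices contains a monochromatic $(d,L)$-mixing $k$-system with $k\le k_1$ and all $\mu_i\le2^{(1/2+8\eps)d}/M$.
\end{theorem}

The measures $\pi_{ij}$ with $i\ne j$ will come from sets which maximize a penalized clique density. The measures $\pi_{ii}$ matter only for a $1/k$ fraction of the edges, so they may lose a constant factor. To obtain them we need each of these sets to have no sparse pair of large subsets.

In this section $o(1)$ refers to $d\to\infty$, and implicit constants may depend on $\eps$ and $\eta$. Let $u_X$ be the uniform measure on $X$, and let $c(X)=\log(M/|X|)$. Put
$$\theta=\eps/4,\qquad\ell=\lceil\log_2(2/\eta)\rceil,\qquad\sigma_s=(\theta/3)^{\ell-s}\eps d/4\quad(1\le s\le\ell).$$
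A set $Y$ is {\it $\sigma$-dense} in $G$ if $G(\lambda,\lambda')\ge\eta/8$ for all probability measures $\lambda,\lambda'\le e^\sigma u_Y$. Our first lemma is a version of the halving argument of \cite{GrRoRu}, run with increasing scales.

\begin{lemma}\label{dense}
Let $G$ be a color of an $\eta$-rich template, and let $c(X)\le(1/2+7\eps)d\log2$. Then, for some $s$, there is a $\sigma_s$-dense set $Y\subset X$ with $|Y|\ge e^{-\theta\sigma_s}|X|$.
\end{lemma}
\begin{proof}
Suppose not. Let $a_s=\sum_{r\le s}(\sigma_r+1)$, so that $a_{s-1}\le\theta\sigma_s$ and $a_\ell\le\eps d/2$. We show by downward induction on $s$ that each $Y\subset X$ with $|Y|\ge e^{-a_s}|X|$ supports a probability measure $\rho\le e^{a_\ell}u_X$ with $G(\rho,\rho)<2^{s-\ell}+\eta/2$. For $s=0$ this contradicts richness.

For $s=\ell$, take $\rho=u_Y$. Now let $|Y|\ge e^{-a_{s-1}}|X|$. As $Y$ is not $\sigma_s$-dense, there are $\lambda,\lambda'\le e^{\sigma_s}u_Y$ with $G(\lambda,\lambda')<\eta/8$. The set of $x\in Y$ with $\lambda'(N(x))<\eta/4$ has $\lambda$-measure above $1/2$. It therefore has size at least $e^{-a_s}|X|$, and by induction it supports a measure $\rho_1$. Similarly, the set of $y\in Y$ with $\rho_1(N(y))<\eta/2$ has $\lambda'$-measure above $1/2$ and supports a measure $\rho_2$. Take $\rho=(\rho_1+\rho_2)/2$.
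\end{proof}

The next lemma will supply the measures $\pi_{ii}$. Its proof uses Maurey's sampling argument (see \cite{Pi}). For a set $A$, we write $h^A$ and $\chi(A)$ for the quantities of Section \ref{second} evaluated at the conditional measure on $A$.

\begin{lemma}\label{inner}
For every $\eta>0$ there is $C$ such that the following holds for large $\sigma$. Let $\mu$ be a probability measure on the vertices of a graph $G$, with $\mu(N(x))\ge\eta$ for all $x$, and $G(\lambda,\lambda')\ge\eta$ for all probability measures $\lambda,\lambda'\le e^\sigma\mu$. Then there is a symmetric function $0\le w\le4/\eta$, supported on edges, such that $\E_yw(x,y)=1$ for all $x$, and
$$\chi(A)^2\le\frac C\sigma\log\frac e{\mu(A)}\qquad\text{whenever }\mu(A)>0.$$
\end{lemma}
\begin{proof}
We discard vertices of measure zero and take all averages with respect to $\mu$. Let $\mathcal W$ be the compact convex set of functions satisfying all the requirements except the last. Write $e(A,B)$ for the $\mu\times\mu$-measure of the adjacent pairs in $A\times B$. Given a partition $\mathcal P$, let $w_{\mathcal P}(x,y)$ be the average of $w(\cdot,y)$ over the part containing $x$. Put $\rho=e^{-\sigma/4}$.

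{\it Step 1. If $|\mathcal P|\le e^{\sigma/2}$, then some $w\in\mathcal W$ has $\E|w_{\mathcal P}-1|\le4\rho$.}

For parts $P,P'$ of measures $p,p'$, consider flows from $P$ to $P'$. Give capacity $\mu(x)p'$ to $x\in P$, capacity $\mu(y)p$ to $y\in P'$, and capacity $\mu(x)\mu(y)/\eta$ to each edge. Sets $A\subset P$ and $B\subset P'$ of measures $a,b$ determine a cut of capacity $(p-a)p'+(p'-b)p+e(A,B)/\eta$. This is at least $pp'$ if $a,b\ge e^{-\sigma}$, and it is always at least $pp'-e^{-\sigma}(p+p')$. Combining maximum flows and symmetrizing, we get a symmetric $w_0\le1/\eta$ on the edges with $(w_0)_{\mathcal P}\le1$ and $\E w_0\ge1-2\rho^2$.

Let $f(x)=1-(1-\rho)\E_yw_0(x,y)$. Then $\rho\le f\le1$ and $\E(f-\rho)\le2\rho^2$. We seek a symmetric $w_1\le3/\eta$ on the edges with row averages $f$. Writing $f(A)=\E f1_A$, the max-flow min-cut theorem provides one if
$$f(A)+f(B)-\E f\le3e(A,B)/\eta$$
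for all sets $A,B$ of measures $a\le b$. The left side is at most $a$, at most $\rho(a+b-1)+2\rho^2$, and at most $a-\rho(1-b)$. So it is negative if $b<1/3$, or if $a<e^{-\sigma}$ and $b<1-\eta/2$. In all remaining cases the hypotheses give $e(A,B)\ge\eta a/3$. Now $w=(1-\rho)w_0+w_1$ lies in $\mathcal W$, and $\E|w_{\mathcal P}-1|\le2\E w_1\le4\rho$.

{\it Step 2.} Put $z=\sigma/100$ and $c_A=\log(e/\mu(A))$. Sets with $c_A>z$ need no attention, since $\chi(A)^2\le4/\eta$. Take finitely many pairs $(A_a,g_a)$ with $c_a:=c_{A_a}\le z$ and $\|g_a\|\le1$, and weights $\lambda_a>0$ with sum $1$. Define
$$\Phi(x)=\sum_a\frac{\lambda_a1_{A_a}(x)}{\mu(A_a)\sqrt{c_a}}\,g_a\in L^2(\mu),\qquad\omega(x)=\max\Bigl(1,\sum_a\frac{\lambda_a1_{A_a}(x)}{\mu(A_a)}\Bigr).$$
By the minimax theorem, it suffices to find $w\in\mathcal W$ with
\begin{equation}\label{dual}
\sum_a\frac{\lambda_a}{\sqrt{c_a}}\langle h^{A_a}-1,g_a\rangle=\E_x\langle w(x,\cdot)-1,\Phi(x)\rangle=O(z^{-1/2}).
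\end{equation}
Note that $\E\omega\le2$ and $\|\Phi(x)\|\le\omega(x)\le e^z$.

We claim that the vectors $\Phi(x)/\omega(x)$ have a $4z^{-1/2}$-net of size at most $e^{3z}$. Under a law $P_x$, let the $Z_a$ be independent Poisson variables with means
$$m_a=\frac{z\lambda_a1_{A_a}(x)}{c_a\mu(A_a)\omega(x)},\qquad\text{so that}\quad\sum_am_ac_a\le z.$$
The vector $z^{-1}\sum_aZ_a\sqrt{c_a}\,g_a$ has mean $\Phi(x)/\omega(x)$ and variance at most $1/z$. Let $\mathcal E_x$ be the event that it is within $2z^{-1/2}$ of $\Phi(x)/\omega(x)$. Then $P_x(\mathcal E_x)\ge3/4$. Let $P_0$ be the law under which the means are $z\lambda_a$. We have $D(P_x\|P_0)\le\sum_am_ac_a+z\le2z$, and hence $P_0(\mathcal E_x)\ge e^{-3z}$. Vectors more than $4z^{-1/2}$ apart give disjoint events, so a maximal separated family is the required net.

Let $\mathcal P$ partition the vertices according to the nearest net point and the value of $\lfloor\sqrt z\,\omega(x)\rfloor$. It has at most $e^{\sigma/2}$ parts. Moreover, $\Phi(x)$ is within $5\omega(x)z^{-1/2}$ of a vector which has norm at most $e^z$ and depends only on the part of $x$. For the function $w$ from Step 1, the expression in (\ref{dual}) is therefore $O(z^{-1/2}+e^z\sqrt\rho)=O(z^{-1/2})$.
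\end{proof}

Put $\sigma=\sigma_1/2$, and let $C_\eta$ be the constant of Lemma \ref{inner} for $\eta/10$. Choose a constant $k_0\ge1/\eps$ with $C_\eta/\sigma\le\eps k_0/d$. Let $k_1=k_0/\eps$ and $d_1=(1/2+6\eps)d$. For sets $X_1,\ldots,X_k$, let $\tau(X_1,\ldots,X_k)$ be the proportion of tuples in their product that are cliques of $G$. We now choose the sets.

\begin{lemma}\label{extremal}
In the setting of Theorem \ref{system}, there are a color $G$, an integer $k\in(k_0,k_1]$, and sets $X_1,\ldots,X_k\subset X_0$ with the following properties. Here $m=d_1/((1+\eps)k)$, $u_i=u_{X_i}$, and $P$ is the uniform measure on the cliques in $\prod X_i$, with marginals $\mu_i$.
\begin{enumerate}
\item[(a)] $|X_i|\ge2^{-(1/2+7\eps)d-1}M$ and $\tau(X_1,\ldots,X_k)\ge2^{-k_1^2-1}$.
\item[(b)] $\mu_i\ge(1-3/m)u_i$.
\item[(c)] $P(A_1\times\cdots\times A_k)\le e^{2/m}\prod_iu_i(A_i)^{1-1/m}$ for all $A_i\subset X_i$.
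\item[(d)] The measure $\mu_i$ on $G[X_i]$ satisfies the hypotheses of Lemma \ref{inner} with $\eta/10$ and $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the regularity lemma, Tur\'an's theorem, and Ramsey's theorem, $X_0$ has $k_1$ subsets of size $\Omega(|X_0|)$ such that, in one color $G$, all pairs of them are regular with density at least $1/2-o(1)$. By the counting lemma we may assume that their clique density is at least $2^{-\binom{k_1}2-1}$. Fix this color. For nonempty $X$, define
$$\kappa(X)=c(X)+\min\bigl\{\eps\log(|Y|/|X|)+\theta(\sigma_\ell-\sigma_s)\bigr\},$$
where the minimum is over all $s$ and all $\sigma_s$-dense sets $Y\supset X$, and is infinite if there are none. We have $\kappa(A)\le\kappa(X)+(1+\eps)\log(|X|/|A|)$ for $A\subset X$. Also, each set $X$ to which Lemma \ref{dense} applies has a subset $Y$ with
\begin{equation}\label{anchor}
\kappa(Y)\le c(X)+\theta\sigma_\ell.
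\end{equation}
Let
$$b_k=\min_{X_1,\ldots,X_k\subset X_0}\Bigl(\log\frac1{\tau(X_1,\ldots,X_k)}+\frac k{d_1}\sum_i\kappa(X_i)\Bigr).$$

To bound $b_{k_1}$, treat the $k_1$ sets found above in turn. Restrict the current set to the vertices lying in at least half the average number of cliques, which form a constant fraction of it. Then pass to a subset as in (\ref{anchor}). Each step at most halves the clique density, and the resulting sets have $\kappa\le\eps d/90$. Hence $b_{k_1}\le(1+\eps/2)(k_1^2/2)\log2$. As $b_{k_0}\ge0$, some $k\in(k_0,k_1]$ has
$$b_k-b_{k-1}\le(1+\eps)k\log2.$$
(A similar choice of clique size is made in \cite{ChLi}.) Let $X_1,\ldots,X_k$ attain $b_k$, with clique density $\tau$. Omitting $X_i$ shows that $b_k-b_{k-1}\ge k\kappa(X_i)/d_1$, so $c(X_i)\le(1/2+7\eps)d\log2$. It also shows that $b_k$ is increasing in $k$, so $\tau\ge e^{-b_{k_1}}\ge2^{-k_1^2}$.

By minimality, for all nonempty $A_i\subset X_i$,
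\begin{equation}\label{BL}
\tau(A_1,\ldots,A_k)\le\tau\prod_iu_i(A_i)^{-1/m}.
\end{equation}
Removing a single vertex $x$ from $X_i$ and applying (\ref{BL}), we see that $x$ lies in at least $(1-1/m)\tau\prod_{j\ne i}|X_j|$ of the cliques. So replacing $X_i$ by a subset multiplies the clique density by at least $1-1/m$. By minimality, such a replacement cannot lower $\kappa(X_i)$ by more than $3$. Now (\ref{anchor}) gives $\kappa(X_i)\le c(X_i)+\theta\sigma_\ell+3$. If $Y$ and $s$ attain the minimum defining $\kappa(X_i)$, it follows that
$$\log(|Y|/|X_i|)\le(\theta\sigma_s+3)/\eps\le\sigma_s/3.$$
Thus $X_i$ is $(2\sigma_1/3)$-dense. In particular $|X_i|>e^\sigma$, since $G$ has no loops.

It remains to trim the sets. First delete each $x\in X_i$ with $u_i(N(x))<\eta/8$. These vertices have measure below $e^{-\sigma}$ in each set. Then repeatedly delete any vertex of any $X_i$ that lies in fewer than $(1-2/m)\tau\prod_{j\ne i}|X_j|$ surviving cliques, where the $|X_j|$ are the original sizes. Let $\rho$ be the sum over $i$ of the $u_i$-measures deleted so far. Every vertex deleted in the second phase lies in at least $(\tau/m)\prod_{j\ne i}|X_j|$ tuples containing another deleted vertex. Hence
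$$(\rho-ke^{-\sigma})\tau/m\le\rho^2$$
at all times. This fails for $2ke^{-\sigma}\le\rho\le3ke^{-\sigma}$, and $\rho$ grows in steps smaller than $e^{-\sigma}$. So the process ends with $\rho<2ke^{-\sigma}$.

As $\rho$ is exponentially small in $d$, the trimmed sets satisfy (a) and (b), and (\ref{BL}) gives (c). Finally, (a) and (b) show that $\mu_i$ lies between $(1-o(1))u_i$ and $O(u_i)$. The first deletion and the $(2\sigma_1/3)$-density then give (d).
\end{proof}

For $i\ne j$, let $\pi_{ij}$ be the marginal of $P$ on coordinates $i,j$. Let $w_{ii}$ be given by Lemma \ref{inner}. This defines a $k$-system, and all the $w_{ij}$ are bounded by a constant $L_0$. As $m\le d/k$, our choice of $k_0$ gives
\begin{equation}\label{ii}
\chi_i(A)^2\le\frac\eps m\log\frac e{\mu_i(A)}\qquad(A\subset X_i).
\end{equation}
We first check the mixing conditions for sets.

\begin{lemma}\label{sets}
Let $A\subset X_i$ be nonempty, and put $\delta=\delta(A)=(5k+\log(1/\mu_i(A)))/m$.
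\begin{enumerate}
\item[(i)] For $j\ne i$, we have $\chi_j(A)^2=O(\delta)$ and $\mu_i(A)\chi_j(A)=O(1/m)$.
\item[(ii)] There is a partition of $A$ into sets $A_a$ with
$$\sum_a\frac{\mu_i(A_a)}{\mu_i(A)}\sum_{j=1}^k\Lambda_j(A_a)\le(1+3\eps)\frac\delta2.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $i=1$ and write $h_j=h_j^A$. By (b) and (c), for all $B_j\subset X_j$,
\begin{equation}\label{cond}
P(x_j\in B_j\text{ for all }j>1\mid x_1\in A)\le e^\delta\prod_{j>1}\mu_j(B_j)^{1-1/m}.
\end{equation}
Restricting only one coordinate $j>1$, we obtain $\mu_j(h_j>e^{\delta+s/m})\le e^{-s}$ for $s\ge0$. Since $h_j\le L_0$ and $1/m\le\delta$, this gives
\begin{equation}\label{upper}
\|(h_j-1)_+\|=O(\delta),\qquad\E|h_j-1|=2\E(h_j-1)_+=O(\delta).
\end{equation}
Thus $\chi_j(A)^2=O(\delta)$. If $A'=X_1\setminus A$ is nonempty, then $\mu_1(A)(h_j^A-1)=-\mu_1(A')(h_j^{A'}-1)$. Applying (\ref{upper}) to $A$ and $A'$ bounds both the positive and the negative part of this function by $O(1/m)$ in norm. This proves (i).

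For (ii) we will use a partition into $J$ parts with $\log J\le m\delta$. By (\ref{ii}), the term $j=1$ then contributes at most $\eps\delta$. It remains to bound the other terms by $(1+\eps)\delta/2$. If $\delta\ge k\log L_0$, the trivial partition does this.

{\it Small $\delta$.} Again use the trivial partition. Let $\zeta>0$ be a small constant and $B_j=\{h_j<1-\zeta\}$. By (\ref{upper}), $\mu_j(B_j)=O(\delta/\zeta)$. Apply (\ref{cond}) to the complements of the $B_j$. With the union bound, this gives
$$1-\sum_{j>1}\E h_j1_{B_j}\le1+\delta-\sum_{j>1}\mu_j(B_j)+O_\zeta(\delta^2).$$
Together with (\ref{upper}), we get
$$\sum_{j>1}\chi_j(A)^2\le\sum_{j>1}\E(1-h_j)1_{B_j}+O(\zeta\delta+\delta^2)\le\delta+O(\zeta\delta)+O_\zeta(\delta^2).$$
This is at most $(1+\eps)\delta$ if we first fix $\zeta$ and then take $\delta$ below some constant $\delta_0$.

{\it Intermediate $\delta$.} Suppose $\delta_0\le\delta\le k\log L_0$. Apply the multipartite regularity lemma to disjoint copies of $A,X_1,\ldots,X_k$, each with its uniform measure. Let the regularity parameter tend to zero so slowly that each set has $e^{o(m)}$ cells. Then all but an $o(1)$ fraction of each set lies in cells of relative size $e^{-o(m)}$. Let $p(x,y)$ be the density between the cells of $x$ and $y$, and put
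$$\Pi(x_1,\ldots,x_k)=\prod_{i<j}p(x_i,x_j),\qquad\tau=\tau(X_1,\ldots,X_k).$$

By the counting lemma and (c), a random tuple in $\prod X_i$ has $\Pi\le\tau+o(1)$ with probability $1-o(1)$. Also $\E\Pi=\tau+o(1)$. Hence $\E|\Pi-\tau|=o(1)$. Fix $x_1\in X_1$ for which this remains true when we average only over $x_2,\ldots,x_k$. For a cell $a$ of $A$ and $y\in X_j$, define the bounded function
$$f_j(y)=\frac{p(a,y)}{\max(p(x_1,y),\tau/2)}.$$
By the choice of $x_1$, the function $\Pi(a,x_2,\ldots,x_k)$ is within $o(1)$ of $\tau\prod_{j>1}f_j(x_j)$ in $L^1$.

For all cells $a$ outside an $o(1)$ fraction of $A$, the counting lemma now has three consequences. First, (c) gives $\prod f_j\le e^\delta+o(1)$ with probability $1-o(1)$. Second, (b) gives $\prod\E f_j\ge1-o(1)$. Third, $h_j^a$ is within $o(1)$ of $f_j/\E f_j$ in $L^1$. Here we use that $\mu_j$ is within $o(1)$ of $u_j$ in total variation, by (b). All these functions are bounded, so
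$$\prod_{j>1}\|h_j^a\|^2=\frac{\E\prod f_j^2}{(\E\prod f_j)^2}+o(1)\le\frac{e^\delta}{\E\prod f_j}+o(1)\le e^\delta+o(1).$$
The exceptional cells contribute $o(1)$, because $\mu_1$ and $u_1$ differ by a bounded factor. So the cells of $A$ form the required partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
The bound on $\mu_i$ follows from (a). Fix $i$ and $\nu$, and put $D=D(\nu\|\mu_i)$. For each $j$, there is a unit vector $g\in L^2(\mu_j)$ with $\chi_j(\nu)=\E_\nu\varphi$, where
$$\varphi(x)=\langle w_{ij}(x,\cdot)-1,g\rangle.$$
This function has $\mu_i$-mean zero, and its average on any set $A$ is at most $\chi_j(A)$ in absolute value. By (\ref{ii}) and Lemma \ref{sets}(i), $\chi_j(A)^2\le b\log(e/\mu_i(A))$, where $b=\eps/m$ for $j=i$ and $b=O(1/m)$ otherwise. Taking $A=\{\pm\varphi>s\}$ gives $\mu_i(|\varphi|>s)\le2e^{1-s^2/b}$. Thus $\varphi$ is subgaussian, and (\ref{var}) yields $\chi_j(\nu)^2\le C_0bD$ for an absolute constant $C_0$. This proves (M1).

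For (M2), let $\Gamma$ be a large constant, and suppose first that $D\ge\Gamma$. Put $f=\nu/\mu_i$ and $A_s=\{f>s\}$. Then $\nu$ is the mixture of the conditional measures on the sets $A_s$, with weights $\mu_i(A_s)\,ds$. Using $p\log(1/p)\le p\log(1/a)+a$ with $a=(1+s)^{-1-\eps}$, we get
$$\int_0^\infty\mu_i(A_s)\log\frac1{\mu_i(A_s)}\,ds\le(1+\eps)\E f\log(1+f)+\frac1\eps\le(1+\eps)(D+1)+\frac1\eps.$$
So the weighted average of $\delta(A_s)$ is at most $(1+2\eps)D/m$. Splitting each $A_s$ as in Lemma \ref{sets}(ii) gives a convex combination for which the sum in (M2) is at most
$$(1+3\eps)(1+2\eps)\frac D{2m}\le(1-5\eps)\frac kdD.$$

Now suppose $D\le\Gamma$. For $j\ne i$, Lemma \ref{sets}(i) gives $\E|\varphi|=O(1/m)$. So $Z=\sqrt m\,\varphi$ tends to zero in $L^1$ and has uniformly subgaussian tails. For bounded $\lambda\ge0$, it follows that
$$\log\E e^{\lambda Z}\le\lambda^2\E Z^2e^{\lambda|Z|}=o(\lambda^2).$$
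Applying (\ref{var}) with $\lambda=\sqrt{kD/\eps}$ gives $\chi_j(\nu)^2\le2\eps D/(km)$. Hence $\sum_j\Lambda_j(\nu)\le(C_0+2)\eps D/m$, and (M2) holds without splitting $\nu$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{regular}}\label{proofs}

In this section $o(\cdot)$ again refers to $n\to\infty$. Put $B=2^{(1/2+10\eps)d}$ and $N=16Bn$. We will show that a.s.\ $r(H)\le N$ for both random graphs $H$.

We begin by finding homomorphisms into templates. To deal later with vertices of high degree, we look for them inside many common neighborhoods. For $0<\gamma\le1$, let $K_\gamma=2^{10/\gamma}$. Say that a color $G$ of a template {\it $\gamma$-hosts} a multigraph $F$ if, with $t=\gamma d$, at least $2^{-2d^2}M^t$ tuples $T\in V^t$ have the following two properties. Their common neighborhood $N(T)$ contains at least $2^{-2d}M^3$ ordered triangles, and some map $V(F)\to N(T)$ of load at most $Bn/M$ sends all non-loop edges to edges of $G$.

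We use two known results. The first is \cite[Theorem 1.6]{DrSu}.

\begin{theorem}[Dragani\'c and Sudakov]\label{DS}
A graph with $n'$ vertices and at least $2(nn')^{2\Delta}$ cliques of order $4\Delta$ contains every graph with at most $n$ vertices and maximum degree at most $\Delta$.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Szemer\'edi \cite{ErSz}]\label{ES}
There is a constant $C$ such that, if $0<p\le1/2$ and $R\ge Cs2^{Cp\log(1/p)s}$, then each two-coloring of $K_R$ in which one color has density at most $p$ contains a monochromatic $K_s$.
\end{theorem}

\begin{lemma}\label{host}
There are $\eta,\gamma>0$, depending only on $\eps$, such that the following holds for large $d$. Fix a template, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] If it is not $\eta$-rich, then some color $1$-hosts every multigraph with at most $n$ vertices and maximum degree at most $2^{10}d$.
\item[(ii)] If it is $\eta$-rich and $F$ is a configuration multigraph with $K_\gamma$-balanced degrees, then a.s.\ some color $\gamma$-hosts $F$.
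\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\Delta=2^{10}d$, $s=4\Delta+d$, and $R=2^{\eps d/5}$. Take a measure $\lambda$ witnessing that the template is not rich, and sample $R$ vertices independently from it. With probability at least $1/3$, all their pairs are colored and one color has density at most $2\eta$. For small $\eta$, Theorem \ref{ES} then gives a monochromatic $K_s$. So for some color $G$, $s$ independent samples form a clique with probability at least $2R^{-s}\ge2\rho$, where $\rho=2^{-\eps d\Delta}\ge2^{-d^2}$.

Consider the tuples $T\in V^d$ for which $4\Delta$ samples form a clique in $N(T)$ with probability at least $\rho$. They have $\lambda^d$-measure at least $\rho$, so there are at least $2^{-2d^2}M^d$ of them. Fix one. Looking at $\Delta$ disjoint triples of samples, we see that three samples form a triangle in $N(T)$ with probability at least $2^{-\eps d}$. This gives enough triangles. Next, replace each $x\in N(T)$ by $\lceil\lambda(x)n'\rceil$ copies, where $n'=2^{\eps d}n$. The resulting graph has at most $2n'$ vertices and at least $\rho\,n'^{4\Delta}/(4\Delta)!$ cliques of order $4\Delta$. Theorem \ref{DS} applies, and projecting the embedding gives the required map.

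(ii) Choose $\gamma$ so that $(\eta/2)^{2t+6}\ge e^{-\eps d/100}$, where $t=\gamma d$. Starting with $X=V$, repeat the following step $t+3$ times in red and then $t+3$ times in blue. Choose a vertex of $X$ with at least $\eta|X|/2$ neighbors in $X$, and replace $X$ by the set of those neighbors. By richness, each step has at least $\eta|X|/2\ge2^{-d/2}M$ choices.

Let $X_0$ be the final set. By Theorems \ref{system} and \ref{hom}, a.s.\ there is a map $V(F)\to X_0$ of load at most $Bn/(2M)$ which sends all but $o(n)$ edges to one color. Let $T$ consist of the first $t$ vertices chosen in that color. The last three form a triangle in $N(T)$ which is completely joined to $X_0$.

A standard first moment calculation shows that, for some $\zeta>0$, a.s.\ every set of $s\le\zeta n$ vertices spans fewer than $3s/2$ edges of $F$. So the endpoints of the $o(n)$ bad edges induce a $2$-degenerate graph, and we can remap them properly to the triangle. The number of sequences of choices is bounded, so this a.s.\ works for all of them. At least half use the same color, which gives enough tuples $T$. The number of choices for the last three vertices gives enough triangles.
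\end{proof}

To turn homomorphisms into embeddings, we need a non-spanning blow-up lemma whose regularity parameter does not depend on the number of clusters. We include a short proof, which follows the random greedy method of \cite{KoSaSz,ABHKP}.

\begin{lemma}\label{blowup}
For every $\Delta$ there is $\xi>0$ such that the following holds, with $\alpha=3^{-\Delta}/50$, whenever $q$ is large in terms of $\Delta$ and $M$. Let $V_1,\ldots,V_M$ be disjoint sets of $q$ vertices in a graph, each containing at most $\alpha q$ forbidden vertices. Let $F$ be a graph of maximum degree at most $\Delta$. Let $\psi:V(F)\to[M]$ have load at most $q/4$ and send each edge to a $\xi$-regular pair of density at least $1/2$. Suppose that at most $\alpha q$ vertices $v$ in each fiber are restricted to given subsets of $V_{\psi(v)}$ of size at least $q/3$. Then $F$ has an embedding which respects $\psi$ and the restrictions and avoids the forbidden vertices.
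\end{lemma}
\begin{proof}
Split each $V_i$ into halves $V_i',V_i''$ so that each given subset has at least $q/7$ vertices in the second half. A random split does this. Embed the vertices one at a time. For each unembedded $v$, let $C_v'$ and $C_v''$ be the common neighborhoods of the images of its embedded neighbors in the two halves of $V_{\psi(v)}$. If $v$ is restricted, we intersect $C_v''$ with its given subset. We only allow images which preserve at least a third of each affected set. So all these sets keep size at least $7\alpha q$, and at most $2\Delta\xi q\le\alpha q$ images are disallowed at each step.

Call a vertex free if it is neither used nor forbidden. Call $v$ {\it late} if, at its turn, $C_v'$ has fewer than $2\alpha q$ free vertices. Embed $v$ to a uniformly random allowed free vertex of $C_v''$ if it is late or restricted, and of $C_v'$ otherwise. Stop if a fiber acquires $\alpha q$ late vertices. Until then, each step has at least $\alpha q$ choices.

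Suppose we stop because of fiber $i$. Let $S$ be the set of free vertices in $V_i'$ at that time, so $|S|\ge q/5$. Each late $v$ in this fiber has $|C_v'\cap S|<2\alpha q<3^{-\Delta}|S|$. So some step retained less than a third of $C_v'\cap S$ while that set had size at least $\alpha q$. There must be at least $\alpha q/\Delta$ such steps, among the at most $\Delta q$ steps which embed neighbors of the fiber. For fixed $i$ and $S$, regularity shows that each step is of this kind with conditional probability at most $\Delta\xi/\alpha$. We therefore stop with probability at most $M2^q2^{\Delta q}(\Delta\xi/\alpha)^{\alpha q/\Delta}$, which is less than $1$ for small $\xi$.
\end{proof}

Take $\gamma$ from Lemma \ref{host}. Fix $\xi\le2^{-10d}$ small enough for Lemma \ref{blowup} with every $\Delta\le K_\gamma d$. By the regularity lemma, there is $M_0$ such that every coloring of $K_N$ has disjoint clusters $V_1,\ldots,V_M$ of common size $q\ge N/(2M)$, with $M\le M_0$, each forming a $\xi$-regular pair with all but $\xi M$ of the clusters. Giving each regular pair a majority color yields a template. There are boundedly many templates, so a.s.\ Lemma \ref{host} holds for all of them at once.

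\begin{proof}[Proof of the upper bound in Theorem \ref{regular}]
The $d$-regular configuration multigraph is simple with probability bounded away from zero, and it is then uniform. Its degrees are balanced. So Lemma \ref{host} a.s.\ gives, in every template, a monochromatic homomorphism from $H$ of load at most $Bn/M\le q/8$. Lemma \ref{blowup} turns it into a monochromatic copy of $H$.
\end{proof}

For $G(n,d/n)$ we first isolate the vertices of high degree, using a variant of the closure operation in \cite{FoSu}. Let $K\ge2^{10}$. Start with the set $W$ of vertices of degree above $Kd$. Repeatedly add a vertex with two edges to the current set, or two adjacent outside vertices that each have an edge to it. Let $E_0$ be the resulting set, which does not depend on the order of the steps, and let $E_1=N(E_0)\setminus E_0$. Then $E_1$ is independent, and each $v\in E_1$ has a unique neighbor $u_v$ in $E_0$.

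\begin{lemma}\label{closure}
For $H=G(n,d/n)$, a.s.\ $|E_0|+|E_1|\le\beta n$, where $\beta=K^{-Kd/2}$, and each component of $H[E_0]$ has at most one cycle.
\end{lemma}
\begin{proof}
By the Poisson tail bound, a.s.\ $W$ has total degree at most $2d(e/K)^{Kd}n$. Fox and Sudakov \cite[Section 4]{FoSu} showed that a.s.\ every set of $s\le(5d)^{-9}n$ vertices spans fewer than $9s/8$ edges. Each step adds at least $3/2$ edges per new vertex. Hence $|E_0|\le4|W|$, which gives the first assertion.

For the same reason, at least a quarter of each component of $H[E_0]$ lies in $W$. So a component with $s$ vertices has at least $Kds/5$ outgoing edges in $H$. The expected number of connected sets with this many outgoing edges and more than one cycle is at most
$$\sum_s\binom nss^{s+2}(d/n)^{s+1}(5e/K)^{Kds/5}=O(1/n).$$
\end{proof}

The remaining step uses dependent random choice. As in \cite{Le}, we control moments of the reciprocal size of a common neighborhood.

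\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Condition on the degrees of $H$. Their squares a.s.\ sum to $O(n)$, so the configuration multigraph is simple with probability bounded away from zero \cite{Ja}. Thus events which hold a.s.\ for the pairing also hold a.s.\ for $H$. Let $\gamma'\in\{1,\gamma\}$, and put $K=K_{\gamma'}$, $\Delta=Kd$, and $t=\gamma'd$. We construct a configuration multigraph $F$ with $K$-balanced degrees such that a.s.\ every color which $\gamma'$-hosts $F$ contains $H$. By Lemma \ref{host}, this suffices.

{\it The multigraph $F$.} Expose $E_0$ and the pairs meeting it. We may assume that $|E_0|+|E_1|\le\beta n$. Let $V_0$ consist of the vertices outside $E_0\cup E_1$. The rest of the pairing is uniform, subject to no pair joining two half-edges at $E_1$. If an odd number of half-edges remain at $E_1$, expose one more of these pairs; this changes the counts below by at most one. Remove $E_0\cup E_1$, and pair up at random the half-edges of $V_0$ whose unexposed partners were at $E_1$. This gives a uniform pairing $F$ on $V_0$, with $K$-balanced degrees, which contains $H[V_0]$. Given $F$, the half-edges matched to $E_1$ are those of a uniformly random set of its edges, taken in uniformly random order.

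For each template, color, and tuple $T$ admitting a map as in the definition of hosting, fix such a map $\psi$, depending only on $F$. For $v\in E_1$, let $Q_v$ be the tuple of images under $\psi$ of its neighbors in $V_0$. A random half-edge of $F$ has any given image with probability at most $2KB/M\le2^d/M$. By Chebyshev's inequality, a.s.\ for all these maps, all $j\le\Delta$, and all $Q\in[M]^j$,
\begin{equation}\label{tuples}
|\{v\in E_1:Q_v=Q\}|\le\beta n(2^d/M)^j+o(n).
\end{equation}
The rest of the argument is deterministic. Consider any coloring of $K_N$ in whose template some color, say red, $\gamma'$-hosts $F$.

{\it Choosing $T$.} For a vertex $x$ of $K_N$ and $Q\in[M]^j$, let $\Gamma(x,Q)$ be the set of clusters which are red neighbors of all entries of $Q$ and in which $x$ has at least $q/3$ red neighbors. Let $f_T(x,Q)=M/|\Gamma(x,Q)|$ if all entries of $T$ lie in $\Gamma(x,Q)$, and $f_T(x,Q)=0$ otherwise. For uniform $T\in[M]^t$ we have $\E_Tf_T(x,Q)^t\le1$. So one of the tuples $T$ in the definition of hosting satisfies
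$$\sum_{j\le\Delta}\E_{x}\E_{Q\in[M]^j}f_T(x,Q)^t\le2^{3d^2}.$$
Fix this $T$ and its map $\psi$. By (\ref{tuples}) and H\"older's inequality,
\begin{equation}\label{defect}
\sum_{v\in E_1}\E_xf_T(x,Q_v)\le2^{(K+4)d/\gamma'}\beta n\le2^{-4d}4^{-\Delta}n,
\end{equation}
where the last step uses $K=2^{10/\gamma'}$.

{\it Embedding $E_0$.} Let $A$ be the set of vertices with at least $q/3$ red neighbors in every cluster of $T$. It contains all but $t\xi q$ vertices of each cluster in $N(T)$. By the counting lemma, $A$ spans at least $2^{-3d}N^3$ red triangles. Repeatedly deleting edges that lie in few triangles, we obtain a nonempty red graph in $A$ in which every edge lies in at least $2^{-3d}N$ triangles.

By Lemma \ref{closure}, $H[E_0]$ has treewidth at most $2$. So it is a subgraph of a graph built from an auxiliary edge by repeatedly joining a new vertex to both ends of an edge. Embed this graph greedily by a map $\phi$. Each $u\in E_0$ has at least $2^{-3d}N$ candidates. Let $\alpha=3^{-\Delta}/50$. We avoid used vertices, clusters already holding $\alpha q$ images, and vertices $x$ for which $\sum_{v:u_v=u}f_T(x,Q_v)$ exceeds $2^{4d}$ times its mean over $x$. These exclusions remove at most $3\cdot2^{-4d}N$ candidates, so the embedding succeeds.

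{\it Completing the embedding.} Since $\phi(u_v)\in A$ and all entries of $Q_v$ lie in $N(T)$, the set $\Gamma_v=\Gamma(\phi(u_v),Q_v)$ contains $T$. By (\ref{defect}),
$$\sum_{v\in E_1}\frac1{|\Gamma_v|}\le4^{-\Delta}\frac nM\le\frac{\alpha q}2.$$
Extend $\psi$ by sending each $v\in E_1$ to a uniformly random cluster in $\Gamma_v$, independently. By Chernoff's inequality, we can ensure that each cluster receives at most $\alpha q$ vertices of $E_1$. Now apply Lemma \ref{blowup} to $H-E_0$, forbidding $\phi(E_0)$ and restricting each $v\in E_1$ to the red neighbors of $\phi(u_v)$ in its cluster. Together with $\phi$, this gives a red copy of $H$.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $M=c2^{d/2}$ for a small constant $c>0$, and color $K_M$ at random. Use Hoeffding's inequality and a union bound over the at most $M^{2d^3}$ pairs of sets $A,A'$ of size $d^3$. We obtain a coloring in which, for all such sets and each color, at most a fraction $p=1/2+C/d$ of the pairs in $A\times A'$ are equal or have that color. Here $C$ is absolute. By convexity, the same holds for two independent samples from any probability measure bounded by $d^{-3}$.

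Replace each vertex by a set of $n/d^3$ vertices, colored arbitrarily inside. A monochromatic copy of $H$ gives a map $V(H)\to[M]$ of load at most $n/d^3$ under which the ends of every edge are equal or joined in that color. A given map has this property with probability at most $p^{dn/2}e^{o(n)}$. For $G(n,d/n)$, this follows by conditioning on the number of edges, which is a.s.\ $dn/2+o(n)$. For regular graphs, it follows from the formula for matchings in Section \ref{second}, since every admissible distribution $\pi$ of label pairs has $I(\pi)\ge\log(1/p)$. The expected number of such maps is thus at most $2(Mp^{d/2})^ne^{o(n)}\le2(ce^C)^ne^{o(n)}$, which tends to zero for small $c$. Hence a.s.\ $r(H)=\Omega(2^{d/2}n/d^3)$.
\end{proof}

\section{Concluding Remarks}\label{remarks}

We have shown that sparse random graphs have Ramsey number $2^{d/2+o(d)}n$. Our lower bound is within a polynomial factor of $2^{d/2}n$, while the upper bound has a very weak error term because of the regularity lemma. It would be interesting to know whether the truth is $d^{O(1)}2^{d/2}n$. We also do not address the question from \cite{FoSu} of whether $r(G(n,d/n))/n$ converges for fixed $d$.

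Our proof needs $n$ to be very large compared with $d$, since it takes a union bound over all templates. It is natural to ask whether $r(G(n,p))=2^{(1/2+o(1))pn}$ a.s.\ whenever $\log n\ll pn\ll n$. Finally, Lemma \ref{host}(i) uses the fact that a set which is sparse in one color is nearly complete in the other. For $s\ge3$ colors the natural guess is $s^{d/2+o(d)}n$, but our argument does not give this.

\end{document}
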